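\documentclass[aps,prc,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Exact dependence of pseudorapidity densities and identified-particle spectra on the Lund parameter $b$ and on partonic rescattering in the long-string limit of PACIAE 4.0}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
PACIAE 4.0 describes particle production in proton-proton (pp) collisions from 200 GeV to 13 TeV when the Lund parameter $b$ is refitted at each energy. The interpolation of this tune is empirical, and the effect of partonic rescattering is known from simulation. We treat both analytically for hadrons from long strings. For any hadron mass spectrum, the inverse yield is increasing and concave in $\sqrt b$. The fitted $b$ is therefore unique, and yields fall more slowly than $b^{-1/2}$. For a monotonic tune this bounds the interpolation error by 8.3\% over the whole energy range and by 2.0\% above 5.02 TeV. We then derive the mean multiplicity change in an elastic parton cascade, with exact recoil and any number of collisions. Each collision raises or lowers the yield of a string piece according to an explicit threshold. For the screened cross section we obtain the pseudorapidity density and the identified spectra after a collision. For fast collision partners we prove that the gain is positive to all orders, and we determine the value of $b$ that compensates it.
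\end{abstract}

\maketitle

\section{INTRODUCTION}\label{intro}

Pseudorapidity densities of charged particles and transverse momentum spectra of identified particles in pp collisions are the reference for heavy-ion measurements. They are also the main input for tuning event generators such as PYTHIA~\cite{pythia} and PACIAE~\cite{paciae}. A tuned generator is most useful where no data exist. There one needs to know how its output depends on the fitted parameters and on the mechanisms it contains.

Xie \emph{et al.}~\cite{xie} reproduced both observables at $\sqrt s=0.2$--13 TeV with PACIAE 4.0. They fixed the Lund parameter $a=0.68$, fitted $b$ at seven energies, and proposed an empirical curve for other energies. They also found that partonic rescattering raises the multiplicity at the LHC, and attributed this to momentum exchange. Rescattering in pp collisions had been simulated earlier in Ref.~\cite{yan}. Recent tunes of PYTHIA vary nine~\cite{alrebdi} or seven~\cite{barman} parameters, and they too obtain the parameter dependence from generated events.

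On the analytic side, the height of the rapidity plateau of an iterative jet~\cite{ff,lund} and the relation between multiplicity and string length~\cite{lambda} are classical. So are the equivalence of the string pattern to a soft-gluon antenna and the azimuthal average behind angular ordering~\cite{dkmt}. Antennae that scatter in a medium have been studied in the eikonal approximation~\cite{mst,pak,andres}. We use these ideas. The eikonal approximation, however, drops the recoil, and recoil turns out to decide the sign of the effect in a parton cascade.

Here we replace the empirical statements of Ref.~\cite{xie} by results that are exact in the limit of long strings. The main ones are the bound (\ref{bbound}) on the $b$ dependence, the collision law (\ref{law})--(\ref{cascade}) with its threshold (\ref{threshold}), the distributions (\ref{angular}) and (\ref{spectrum}), and the relation (\ref{blaw}) between $b$ and the amount of rescattering. To our knowledge they are new. We run no simulation and make no new fit to data.

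Section~\ref{mod} defines the model. Section~\ref{rad} states and derives the results, and Sec.~\ref{con} summarizes them and their limitations.

\section{The long-string limit of PACIAE 4.0}\label{mod}

PACIAE takes partons and their color connections from PYTHIA, lets the partons rescatter, fragments the strings, and finally lets the hadrons rescatter. We omit the last stage. Partons are massless unless stated otherwise, and string junctions are not considered.

As in Ref.~\cite{xie}, the partonic collisions $p_1p_2\to p_1'p_2'$ are elastic and leave the color connections unchanged. Let $W=p_1+p_2$, $\hat s=W^2$ and $x=-\hat t/\hat s=\sin^2(\theta/2)$, where $\theta$ is the scattering angle in the pair rest frame. The earlier history of the event determines which pair collides next. Then $x$ is drawn from the differential cross section and the azimuth $\varphi$ is drawn uniformly. The small-angle elastic cross sections of Ref.~\cite{paciae} are all proportional to $1/(\hat t-\mu^2)^2$, where $\mu$ is the screening mass. They give the probability density
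\begin{equation}
\mathcal P(x)=\frac{\epsilon(1+\epsilon)}{(x+\epsilon)^2},\qquad 0<x<1,\qquad \epsilon=\frac{\mu^2}{\hat s}.
\label{screened}
\end{equation}

In each fragmentation step, the hadron species $h$ and its momentum $\bm k$ transverse to the string are chosen first. We take these choices to form a stationary ergodic sequence, with species fractions $w_h$ and normalized, azimuthally symmetric densities $g_h(\bm k)$. They do not depend on $a$ or $b$, and $m_T=(m_h^2+\bm k^2)^{1/2}$ has a finite mean. The light-cone fraction $z$ is then drawn from
\begin{equation}
f(z)\propto z^{-1}(1-z)^a e^{-bm_T^2/z},
\label{lundf}
\end{equation}
with a common $a\ge0$ for all flavors. Each step lowers the logarithm of the remaining light-cone momentum by $-\ln(1-z)$. By the law of large numbers, the number of primary hadrons per unit rapidity is~\cite{ff,lund}
\begin{equation}
\nu(b)=\frac1{T(b)},\qquad T(b)=\langle-\ln(1-z)\rangle ,
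\label{nu}
\end{equation}
where the average includes $h$ and $\bm k$.

A pair of color neighbors $i,j$ is called a dipole, and its squared mass is $s_{ij}=2p_i\cdot p_j$. By the \emph{long-string limit} we mean the standard description in which each dipole contributes a plateau,
\begin{equation}
dN_h=\nu\,w_h\,g_h(\bm k)\,d^2k\,dy^*,\qquad |y^*|<\tfrac12\ln\frac{s_{ij}}{m_0^2}.
\label{box}
\end{equation}
Here $y^*$ is the rapidity along the dipole in its rest frame, and $m_0$ is a fixed hadronic scale. The mean multiplicity of a given parton state is then~\cite{lambda}
\begin{equation}
N=\nu\lambda,\qquad \lambda=\sum_{\rm dipoles}\ln\frac{s_{ij}}{m_0^2}.
\label{lam}
\end{equation}
This is the leading term for $s_{ij}\gg m_0^2$. String ends and gluon kinks add constants to $N$. These constants cancel in the change caused by elastic rescattering.

\section{RESULTS AND DISCUSSION}\label{rad}

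\subsection*{The parameter $b$ and the interpolation in energy}

By Eq.~(\ref{box}), the yield of any species in any bin of $\eta$ and $p_T$ is $\nu$ times a factor independent of $a$ and $b$. This remains true after resonance decays, which act linearly on the spectra.

\emph{For every mass spectrum, $T$ is a strictly increasing and strictly concave function of $\sqrt b$, and it takes all positive values. Consequently,}
\begin{equation}
\left(\frac b{b'}\right)^{1/2}<\frac{\nu(b')}{\nu(b)}<1\qquad\text{for } b<b' .
\label{bbound}
\end{equation}

To prove this, fix $m_T$, set $r=\sqrt b\,m_T$, and let $\tau(r)$ be the mean of $-\ln(1-z)$. With $\zeta=(1-z)/z$, the normalization integral of Eq.~(\ref{lundf}) is $e^{-r^2}\Psi(r^2)$, where
\begin{equation}
\Psi(c)=\int_0^\infty d\zeta\,\zeta^a(1+\zeta)^{-a-1}e^{-c\zeta}.
\end{equation}
The integral of $\partial_\zeta[\zeta^{a+1}(1+\zeta)^{-a}e^{-c\zeta}]$ vanishes, which gives $c\Psi''+(1-c)\Psi'-(a+1)\Psi=0$. For the positive function $u(r)=\sqrt r\,e^{-r^2/2}\Psi(r^2)$ we therefore have
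\begin{equation}
u''=Vu,\qquad V=r^2+4a+2-\frac1{4r^2},\qquad \tau=-\partial_a\ln u .
\label{osc}
\end{equation}
This is a radial oscillator equation. Oscillator functions also appear in the diagonalization of the Lund chain~\cite{diag}.

Equation~(\ref{osc}) implies $(u^2\tau')'=-4u^2$ and $(u'^2-uu'')'=-V'u^2$. Since $u$ and its derivatives have Gaussian decay, integration from infinity gives
\begin{align}
\tau'(r)&=4\int_0^\infty d\varrho\left[\frac{u(r+\varrho)}{u(r)}\right]^2>0,\label{tauprime}\\
u'^2-uu''&=\int_r^\infty d\varrho\,\Bigl(2\varrho+\frac1{2\varrho^3}\Bigr)u(\varrho)^2>0 .
\end{align}
The second line says that $\ln u$ is strictly concave. Hence $u(r+\varrho)/u(r)$ strictly decreases with $r$, and by Eq.~(\ref{tauprime}) so does $\tau'$.

As $r\to0$, the normalization of $f$ diverges, while its unnormalized integral against $-\ln(1-z)$ stays finite. Thus $\tau\to0$. As $r\to\infty$, $f$ concentrates at $z=1$ and $\tau\to\infty$. All these properties pass to the average $T=\langle\tau(\sqrt b\,m_T)\rangle$. Strict concavity and $T(0)=0$ imply that $T/\sqrt b$ strictly decreases, which proves Eq.~(\ref{bbound}).

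Neither side of Eq.~(\ref{bbound}) can be improved uniformly in $a$ and $m_T$. For $a\to\infty$ at fixed $r$, $f$ concentrates at $z=r/\sqrt a$, so $\tau\simeq r/\sqrt a$ and the lower bound is approached. For $r\to\infty$ one has $\tau\simeq\ln r^2$, and the upper bound is approached.

It follows that a measured normalization determines exactly one $b$, and that $b$ affects neither shapes nor particle ratios. Over the range $b=0.75$--$1.6$ GeV$^{-2}$ of Ref.~\cite{xie}, $\nu$ falls by less than a factor 1.47.

The tune can now be interpolated without a fitting function. Suppose that the correct $b$ at an unmeasured energy lies between the values $b_1<b_2$ at the two neighboring fitted energies. If one uses $\bar b=\sqrt{b_1b_2}$, every yield is within a factor $(b_2/b_1)^{1/4}$ of its correctly tuned value. Table~\ref{tab} lists the resulting bounds. They concern the interpolation alone and do not include the uncertainty of the original fit.

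\begin{table}[ht]
\caption{Interpolated values $\bar b$ and upper bounds on the resulting error of any yield in the long-string limit. The values $b_1,b_2$ are from Ref.~\cite{xie}. All $b$ values are in GeV$^{-2}$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\sqrt s$ (TeV) & $b_1$ & $b_2$ & $\bar b$ & Error bound\\ \hline
0.2--0.9 & 0.75 & 0.80 & 0.775 & 1.7\%\\
0.9--2.76 & 0.80 & 1.10 & 0.938 & 8.3\%\\
2.76--5.02 & 1.10 & 1.34 & 1.214 & 5.1\%\\
5.02--7 & 1.34 & 1.40 & 1.370 & 1.2\%\\
7--8 & 1.40 & 1.48 & 1.439 & 1.4\%\\
8--13 & 1.48 & 1.60 & 1.539 & 2.0\%
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection*{Partonic rescattering and the total multiplicity}

A dipole joining the two colliding partons keeps its mass. Every other affected dipole joins one of them, say $p_1$, to a spectator $q$. Define $R=p_2\cdot q/p_1\cdot q$.

\emph{For any cross section, the change in the length of this dipole at fixed $x$ has the mean}
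\begin{equation}
\left\langle\ln\frac{p_1'\cdot q}{p_1\cdot q}\right\rangle_{\!\varphi}=\ln\max\{1-x,\;xR\}.
\label{law}
\end{equation}
\emph{Let $\Delta$ be the average of Eq.~(\ref{law}) over $x$. For the screened cross section (\ref{screened}),}
\begin{equation}
\Delta=\ln\left(1+\frac{\epsilon R}{1+\epsilon}\right)-\epsilon\ln\left(1+\frac1\epsilon\right).
\label{Delta}
\end{equation}
\emph{For a complete cascade with any space-time geometry,}
\begin{equation}
\langle N_{\rm after}-N_{\rm before}\rangle=\nu\Bigl\langle\sum_{\rm collisions}\ \sum_{\rm dipoles}\Delta\Bigr\rangle .
\label{cascade}
\end{equation}
The inner sum runs over the at most four dipoles that join a colliding parton to a spectator, evaluated just before the collision. We assume that the sum of the absolute length changes has a finite mean.

For the proof, work in the pair rest frame, where $p_1'$ has fixed energy and direction $\bm e'$. Consider any function $F=F_0+\bm F\cdot\bm e'$ with $F_0\ge|\bm F|$. Let $F_+$ and $F_-$ be its values at $\theta=0$ and $\theta=\pi$, and let $D=F_0^2-\bm F^2$. With a suitable origin of $\varphi$,
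\begin{equation}
F=(1-x)F_++xF_-+2\sqrt{x(1-x)(F_+F_--D)}\,\cos\varphi .
\end{equation}
The standard integral
\begin{equation}
\langle\ln(\alpha+\beta\cos\varphi)\rangle_\varphi=\ln\frac{\alpha+\sqrt{\alpha^2-\beta^2}}2,\qquad\alpha\ge|\beta|,
\label{logint}
\end{equation}
then yields
\begin{equation}
\langle\ln F\rangle_\varphi=\ln\frac{(1-x)F_++xF_-+\sqrt{[(1-x)F_+-xF_-]^2+4x(1-x)D}}{2}.
\label{general}
\end{equation}
For $F=p_1'\cdot q$ with massless partons, $D=0$, $F_+=p_1\cdot q$ and $F_-=p_2\cdot q$. This proves Eq.~(\ref{law}).

The two branches of Eq.~(\ref{law}) meet at $x_*=1/(1+R)$. Under Eq.~(\ref{screened}), the probability of exceeding $x$ is $\epsilon(1-x)/(x+\epsilon)$. Integration by parts gives
\begin{equation}
\Delta=-\int_0^{x_*}\frac{\epsilon\,dx}{x+\epsilon}+\int_{x_*}^1\frac{\epsilon(1-x)\,dx}{x(x+\epsilon)}
=\int_{x_*}^1\frac{\epsilon\,dx}{x(x+\epsilon)}-\int_0^1\frac{\epsilon\,dx}{x+\epsilon},
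\end{equation}
which is Eq.~(\ref{Delta}).

Finally, the total change of $\lambda$ is the sum of its changes in the successive collisions. The earlier history decides whether the $j$th collision occurs and fixes its incoming momenta. Conditioned on that history, the $j$th change has mean $\sum\Delta$. Summation over $j$ gives Eq.~(\ref{cascade}).

Momentum exchange alone therefore does not fix the sign of the effect. By Eq.~(\ref{law}), a dipole with $R\le1$ becomes shorter on average for every cross section. As an example, take two $q\bar q$ strings whose quarks collide along the $z$ axis in their rest frame, while both antiquarks move perpendicular to it. Then $R=1$ for both dipoles, and isotropic scattering \emph{removes} $2\nu(1-\ln2)$ hadrons on average.

For the screened cross section, Eq.~(\ref{Delta}) shows that a dipole gains hadrons if and only if
\begin{equation}
R>R_c=\left(1+\frac1\epsilon\right)\left[\left(1+\frac1\epsilon\right)^{\epsilon}-1\right].
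\label{threshold}
\end{equation}
One finds $R_c=2$, 2.98 and 4.77 for $\hat s/\mu^2=1$, 10 and 100. The limits are $e-1$ for $\hat s\ll\mu^2$ and $\ln(\hat s/\mu^2)$ for $\hat s\gg\mu^2$. Rescattering thus adds particles when color neighbors are sufficiently closer to each other, in invariant mass, than to the collision partner.

The sufficiency of this criterion extends to massive partons and to the regulated length $\sum\ln(1+s_{ij}/m_0^2)$ used for light dipoles. In these cases Eq.~(\ref{general}) applies with $D\ge0$, and its right side increases with $D$. Equations~(\ref{law}) and (\ref{Delta}) then hold as lower bounds, with $R=F_-/F_+$ and $\epsilon=\mu^2/|\hat t|_{\max}$.

\subsection*{Pseudorapidity densities and identified spectra}

We next find where the hadrons of the dipole $(p_1',q)$ go. The key observation is that \emph{screened scattering with exact recoil is isotropic in the rest frame of}
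\begin{equation}
U=(1+\epsilon)p_1+\epsilon p_2,\qquad U^2=\mu^2(1+\epsilon).
\end{equation}
Indeed, isotropy in that frame is expressed by the invariant measure $U^2E_1'^2\,d\Omega/[4\pi(U\cdot p_1')^2]$. In the pair frame, $E_1'^2=\hat s/4$, $2U\cdot p_1'=\hat s(x+\epsilon)$ and $d\Omega/4\pi=dx\,d\varphi/2\pi$. The measure therefore equals $\mathcal P(x)\,dx\,d\varphi/2\pi$.

Let $n=(\cosh\eta,\cos\phi,\sin\phi,\sinh\eta)$ specify a laboratory direction other than that of $q$, and neglect hadron masses in the emission angles. \emph{Up to terms that vanish as $m_0\to0$, the mean density after the collision is}
\begin{equation}
\frac{dN}{d\eta\,d\phi}=\frac\nu{4\pi}\left\{\frac{U\cdot q}{(U\cdot n)(q\cdot n)}+\frac{U^2}{(U\cdot n)^2}\left[\ln\frac{\hat s\;U\cdot n}{m_0\sqrt{U^2}\;W\cdot n}-1\right]\right\}.
\label{angular}
\end{equation}
\emph{With hadron masses retained, the spectrum of species $h$ at fixed momentum $P$ is, in the same limit,}
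\begin{equation}
E\frac{dN_h}{d^3P}=\nu w_h\int\frac{d^2k}{\pi}\,\frac{\gamma^2\,g_h(\bm k)}{(\gamma^2+|\bm k-\bm k_U|^2)^2},
\label{spectrum}
\end{equation}
\emph{where}
\begin{equation}
\gamma=\sqrt{U^2}\,\frac{P\cdot q}{U\cdot q},\qquad
\bm k_U^2=\frac{2(P\cdot U)(P\cdot q)}{U\cdot q}-m_h^2-\gamma^2 .
\label{gam}
\end{equation}

To derive these formulas, choose a null vector $\bar q$ with $\bar q\cdot q=1$. For a momentum $X$, let $X^+=X\cdot q$ and let $\bm X_\perp$ be its part orthogonal to $q$ and $\bar q$. Define $\bm v_X=\bm X_\perp/X^+$ and $H_X=\sqrt{X^2}/X^+$. Then
\begin{equation}
2X\cdot X'=X^+X'^+\left(|\bm v_X-\bm v_{X'}|^2+H_X^2+H_{X'}^2\right),\qquad d\eta\,d\phi=(n^+)^2d^2v_n .
\label{lc}
\end{equation}
Write $\bm v'=\bm v_{p_1'}$ and $H=H_U$. The isotropic measure becomes
\begin{equation}
\frac{H^2\,d^2v'}{\pi\,(H^2+|\bm v'-\bm v_U|^2)^2}.
\label{kernel}
\end{equation}
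The hadron momentum transverse to the new dipole is $\bm k=\bm P_\perp-P^+\bm v'$. The rapidity cut in Eq.~(\ref{box}) disappears as $m_0\to0$. Changing variables from $\bm v'$ to $\bm k$ gives Eq.~(\ref{spectrum}), with $\gamma=P^+H$ and $\bm k_U=\bm P_\perp-P^+\bm v_U$. Equation~(\ref{gam}) follows from Eq.~(\ref{lc}).

For a massless hadron, $e^{-2y^*}=p_1'^+|\bm v_n-\bm v'|^2/2$, so Eq.~(\ref{box}) reads
\begin{equation}
dN=\frac\nu{2\pi}\frac{d^2v_n}{|\bm v_n-\bm v'|^2},\qquad \frac{m_0}{p_1'^+}<|\bm v_n-\bm v'|<\frac2{m_0}.
\end{equation}
We average this over $\bm v'$ at fixed $\bm v_n$. As $m_0\to0$, the excluded region at large $\bm v'$ makes no contribution. The excluded region near $\bm v_n$ becomes a disk of radius $\rho_0=m_0/p_1'^+$, evaluated at $p_1'=\hat s\,n/(2W\cdot n)$.

Put $d=|\bm v_n-\bm v_U|$, $\Sigma=H^2+d^2$, $\Lambda=H^2-d^2$ and $\Pi(t)=t^2+2\Lambda t+\Sigma^2$. Integrating over the angle around $\bm v_n$ gives $dN/d^2v_n=\nu I/2\pi$, with
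\begin{equation}
I=H^2\int_{\rho_0^2}^\infty\frac{dt}t\,\frac{\Sigma+t}{\Pi^{3/2}} .
\end{equation}
We use $\Sigma^2/(t\Pi^{3/2})=1/(t\Pi^{1/2})-(t+2\Lambda)/\Pi^{3/2}$ and the elementary integrals
\begin{equation}
\int_{\rho_0^2}^\infty\frac{dt}{t\,\Pi^{1/2}}=\frac1\Sigma\ln\frac{\Sigma^2}{H^2\rho_0^2}+o(1),\qquad
\int_0^\infty\frac{t\,dt}{\Pi^{3/2}}=\Sigma\int_0^\infty\frac{dt}{\Pi^{3/2}}=\frac1{2H^2}.
\end{equation}
The result is
\begin{equation}
I=\frac1\Sigma+\frac{2H^2}{\Sigma^2}\left(\ln\frac{\Sigma}{H\rho_0}-1\right)+o(1).
\end{equation}
Substituting $\Sigma=2U\cdot n/(U^+n^+)$ proves Eq.~(\ref{angular}).

As a check, integrate Eq.~(\ref{angular}) over $|\bm v_n|<2/m_0$, using $\langle\ln(x+\epsilon)\rangle=1+(1+\epsilon)\ln\epsilon-\epsilon\ln(1+\epsilon)$. This returns $\nu[\ln(2p_1\cdot q/m_0^2)+\Delta]$, in agreement with Eq.~(\ref{Delta}).

At finite $m_0$, Eq.~(\ref{angular}) requires the excluded disk to be small, $\rho_0^2\ll\Sigma$. In the core of the jet this means $m_0\ll\mu$. Equation~(\ref{spectrum}) likewise applies to hadrons away from the dipole ends. The integrated law (\ref{Delta}) has neither restriction.

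A typical case in pp collisions is a gluon with transverse momentum $p_T$ and rapidity $y$, attached to two fast beam remnants. Before rescattering, $dN/d\eta=\nu\coth|\eta-y|$ away from the gluon. Let it collide with a very fast parton moving along $+z$, so that $\epsilon\to0$. Then $U$ has mass $\mu$, transverse mass $M=(p_T^2+\mu^2)^{1/2}$ and rapidity $y+\ln(M/p_T)$. Define
\begin{equation}
\xi=\eta-y-\ln\frac M{p_T},\qquad A=M\cosh\xi,\qquad S=\sqrt{A^2-p_T^2}.
\end{equation}
Measuring $\phi$ from the gluon, we have $U\cdot n=L\equiv A-p_T\cos\phi$ and $\hat s/(W\cdot n)\to2Me^\xi$.

The azimuthal integrals follow from the Legendre identity $\langle L^{-\alpha}\rangle_\phi=S^{1-2\alpha}\langle L^{\alpha-1}\rangle_\phi$, its derivative at $\alpha=2$, and $\langle L\ln L\rangle_\phi=A\ln[(A+S)/2]+A-S$. Adding the two dipoles gives
\begin{equation}
\frac1\nu\frac{dN}{d\eta}=\frac AS+\frac{\mu^2}{S^2}+\frac{\mu^2A}{S^3}\left[\ln\frac{4Me^{\xi}S^2}{m_0\,\mu\,(A+S)}-2\right].
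\end{equation}
For these dipoles $\epsilon R=0$ and $\epsilon R=\mu^2/p_T^2$, so the string gains $\nu\ln(1+\mu^2/p_T^2)$ hadrons.

For identified particles, Eq.~(\ref{spectrum}) shows that a collision turns a Gaussian $g_h$ into a distribution with the tail $\gamma^2/(\pi k_U^4)$. At fixed three-momentum, both $\gamma$ and $k_U$ depend on $m_h$. Partonic rescattering can therefore change $K/\pi$ and $p/\pi$ as functions of $p_T$, as seen in Ref.~\cite{xie}, while the fully integrated ratios stay fixed. No choice of $b$ can imitate or undo this change.

\subsection*{Many collisions at high energy}

Let the rapidity $y_2$ of the collision partner grow at fixed transverse momentum. The loss term in Eq.~(\ref{Delta}) then falls as $|y_2|e^{-|y_2|}$, while the gain term generically tends to a positive constant. PACIAE starts all partons together and uses a geometrical collision criterion~\cite{xie,paciae}, so such partners do collide. This motivates the following high-energy ensemble, which can be treated to all orders.

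Take a boost-invariant ensemble with $dn/dy$ dipoles per unit rapidity and mean initial length $\ell_0>0$ per dipole. The partons have a common $p_T$ spectrum, with $\langle|\ln p_T|\rangle$ finite, and neighbors have a finite mean rapidity separation. The azimuths are uniform and independent of each other and of all other variables. No rapidity ordering along the strings is assumed. Each parton independently undergoes a Poisson number of screened collisions, with mean $\chi$. Each partner is very fast and moves along $+z$ or $-z$ with equal probability.

\emph{In this ensemble the hadron density is strictly increasing in $\chi$. It equals}
\begin{align}
\frac{dN}{dy}&=\nu\,\frac{dn}{dy}\,\bigl[\ell_0+G(\chi)+Z(\chi)\bigr],\label{allorders}\\
G(\chi)&=2\int_0^\infty\frac{d\rho}\rho\,\Phi(\rho)\left\{1-e^{-\chi[1-\mu\rho K_1(\mu\rho)]}\right\},\label{G}
\end{align}
\emph{where $\Phi(\rho)=\langle J_0(\rho p_T)\rangle$ refers to the initial spectrum. The term $Z$ is the change in the mean rapidity separation of neighbors. It is nonnegative and nondecreasing, and it vanishes in the limit of large initial separations.}

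By boost invariance, $dN/dy$ is $dn/dy$ times the mean yield of one dipole. We have $s_{ij}=2p_{Ti}p_{Tj}(\cosh y_{ij}-\cos\phi_{ij})$, where $y_{ij}$ and $\phi_{ij}$ are the differences in rapidity and azimuth. Rotating the whole history of one parton about the beam changes neither its probability nor its $p_T$ and $y$. Hence $\phi_{ij}$ stays uniform, and Eq.~(\ref{logint}) gives
\begin{equation}
\langle\ln s_{ij}\rangle=\langle\ln p_T^2\rangle+\langle|y_{ij}|\rangle .
\end{equation}
The changes of these two terms are $G$ and $Z$, which gives Eq.~(\ref{allorders}).

Each collision adds a transverse kick $\bm Q$ with density $\mu^2/[\pi(Q^2+\mu^2)^2]$, whose Fourier transform is $\mu\rho K_1(\mu\rho)$. The Poisson sum multiplies $\Phi$ by the exponential in Eq.~(\ref{G}), as in Moli\`ere's theory~\cite{moliere}. Equation~(\ref{G}) follows by averaging the Frullani integral
\begin{equation}
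\ln\frac{p_T'^2}{p_T^2}=2\int_0^\infty\frac{d\rho}\rho\,\bigl[J_0(\rho p_T)-J_0(\rho p_T')\bigr].
\end{equation}
The average and the integral commute, because the absolute integral is bounded by a constant times $1+|\ln(p_T'/p_T)|$. By the single-collision result, $G'(\chi)=\langle\ln(1+\mu^2/p_T^2)\rangle_\chi>0$. The same Bessel integral occurs in the spectrum of coherent medium-induced gluon radiation~\cite{pak}.

A partner along $\pm z$ conserves $p_Te^{\mp y}$, so it shifts $y$ by $\pm\ln(p_T'/p_T)$. The two signs are equally likely and independent of the kick. Thus $y_{ij}$ is a martingale in $\chi$, and $\langle|y_{ij}|\rangle$ cannot decrease, by Jensen's inequality. The accumulated shift $\delta y_{ij}$ is symmetrically distributed, so $Z=\langle\max\{0,|\delta y_{ij}|-|y_{ij}(0)|\}\rangle$. This vanishes for large initial separations and completes the proof.

For the regularized minijet spectrum $dn/dp_T^2\propto(p_T^2+p_0^2)^{-2}$~\cite{svz}, one has $\Phi=p_0\rho K_1(p_0\rho)>0$. Equation~(\ref{G}) then shows that $G$ is concave and unbounded. Its initial slope is
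\begin{equation}
G_1=\int_0^\infty\frac{p_0^2\,dp_T^2}{(p_T^2+p_0^2)^2}\ln\left(1+\frac{\mu^2}{p_T^2}\right)=\frac{\mu^2\ln(p_0^2/\mu^2)}{p_0^2-\mu^2}.
\end{equation}
Since $(1-e^{-\chi})t\le1-e^{-\chi t}\le\chi t$ for $0\le t\le1$, we also obtain $(1-e^{-\chi})G_1\le G\le\chi G_1$.

We can now connect rescattering to the tune. Let $b_0$ reproduce a measured density without rescattering. By Eqs.~(\ref{nu}), (\ref{bbound}) and (\ref{allorders}), exactly one $b$ reproduces it with rescattering, and this value satisfies
\begin{equation}
T(b)=T(b_0)\left[1+\frac{G(\chi)+Z(\chi)}{\ell_0}\right],\qquad
b>b_0\left[1+\frac{G(\chi)}{\ell_0}\right]^2\quad(\chi>0).
\label{blaw}
\end{equation}
The fitted $b$ thus increases strictly with the amount of rescattering. A gain of 10\%, for example, requires $b$ to rise by more than 21\%. If $\chi$ grows with $\sqrt s$ while the other inputs vary slowly, Eq.~(\ref{blaw}) gives the direction of the trend found in Ref.~\cite{xie}. It does not by itself predict the seven fitted values, because $\chi$ and $\ell_0$ depend on the initial parton state.

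\section{CONCLUSIONS}\label{con}

We have determined how particle production in the long-string limit of PACIAE 4.0 depends on the Lund parameter $b$ and on partonic rescattering. Inverse yields are increasing and concave in $\sqrt b$. This makes the tune unique and gives its interpolation in energy an error bound that needs no fitting function. The mean effect of an elastic cascade is a sum of explicit single-collision terms, whose sign is set by one ratio of invariant masses. For screened scattering, the angular density after a collision has a closed form and the identified spectra are given by one convolution. In the high-energy ensemble the gain is positive to all orders and forces the fitted $b$ upward.

These are not bounds on the full generator. Minimum-bias events contain light dipoles, for which the finite-mass corrections to Eq.~(\ref{box}) can be sizable, and we have not bounded those corrections. Hadronic rescattering, junctions and a flavor-dependent $a$ are also omitted. Equation~(\ref{cascade}) offers a direct test of the approximation, since its right side can be accumulated from the collision record and compared with the multiplicity after fragmentation.

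\end{document}
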